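\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{theorem}{Theorem}

\newcommand\cN{\mathcal{N}}
\newcommand\cB{\mathcal{B}}
\newcommand\tH{\tilde{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\he{\hat{e}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\coind{coind}

\begin{document}

\title{Bicliques and the homology of random neighborhood complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahle showed that the neighborhood complex of the random graph $G(n,1/2)$ has homology only in degrees between about $\log_2 n$ and $4\log_2 n$, and obtained a window of the same shape for $G(n,n^{-\alpha})$. We close this window for rational homology. For constant $p$, all rational homology lies in degree $(2+o(1))\log_{1/p}n$. For $p=n^{-\alpha}$ with $0<\alpha<1$ and $2/\alpha$ not an integer, it lies in exactly one degree, the clique number minus two. Vanishing above these degrees holds with arbitrary coefficients, and this determines the $\Z_2$-coindex of the edge complex of a random graph. We use a bipartite form of the symmetry between the out- and in-neighborhood complexes of a digraph, which lets us compute homology on complete bipartite subgraphs with balanced sides.
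\end{abstract}

\maketitle

\section{Introduction}

The \emph{neighborhood complex} $\cN(G)$ of a graph $G$ has as its faces the sets of vertices with a common neighbor. Lov\'asz \cite{Lov} proved that $\chi(G)\ge k+3$ whenever $\cN(G)$ is $k$-connected. The complex is homotopy equivalent to the edge complex $\Hom(K_2,G)$ \cite{BK}, which carries a free involution. We refer to \cite{Mat} for the Borsuk--Ulam theory behind such bounds.

Kahle \cite{Kah07} asked what this topology looks like for the random graph $G(n,p)$. For $p=1/2$ he proved that, asymptotically almost surely (a.a.s.), $\tH_\ell(\cN(G))=0$ when $\ell\le(1-\varepsilon)\log_2 n$ and when $\ell\ge(4+\varepsilon)\log_2 n$. The first bound holds because small sets have common neighbors, and the second because large complete bipartite subgraphs are absent. For $p=n^{-\alpha}$ the same arguments place the connectivity between $1/\alpha-3$ and $4/\alpha-3$. These are still the bounds recorded by Fadnavis, Kahle and Martinez-Figueroa \cite[Section 7]{FKM}. The problem is to locate the homology inside this window, whose ends differ by a factor of four. For random clique complexes, the corresponding problem was solved with rational coefficients in \cite{Kah09,Kah14}.

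We approach it through bicliques. Dochtermann and Singh \cite{DS} attach to a digraph an out-neighborhood complex and an in-neighborhood complex. They show that both are homotopy equivalent to the directed edge complex, a form of Dowker's theorem \cite{Dow}. To prove a vanishing theorem, they discard small out-neighborhoods, pass to the other complex, and then discard small in-neighborhoods. We use the same symmetry and also truncate on each side, in our case by bounding the number of tails or heads in a biclique. Carrying out both truncations at once describes $\tH_\ell$ by chains on copies of $K_{a,b}$, for \emph{any} positive $a,b$ with $a+b=\ell+1$. We take $a$ and $b$ as equal as possible. Then only sets of size about $\ell/2$ need common neighbors, which explains the constant $2$ below.

\subsection{Our results}
Write $\omega(G)$ for the clique number. Our first result concerns sparse graphs.

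\begin{theorem}[Theorem \ref{thm:sparse}]
Fix $0<\alpha<1$ and let $G=G(n,n^{-\alpha})$. Then a.a.s.\ the following hold.
\begin{enumerate}
\item $\tH_\ell(\cN(G);\Q)=0$ for all $\ell<2/\alpha-2$.
\item $\tH_\ell(\cN(G);\kk)=0$ for all $\ell>2/\alpha-1$ and every commutative ring $\kk$.
\item If $2/\alpha\notin\Z$, then $\tH_\ell(\cN(G);\Q)\neq0$ if and only if $\ell=\lfloor 2/\alpha\rfloor-1=\omega(G)-2$.
\end{enumerate}
\end{theorem}

Thus rational homology in degree $\ell\ge1$ appears at $p=n^{-2/(\ell+1)+o(1)}$ and disappears at $p=n^{-2/(\ell+2)+o(1)}$. For dense graphs the two ends of the window meet to first order.

\begin{theorem}[Theorem \ref{thm:dense}]
Fix $0<p<1$ and $\varepsilon>0$, and let $G=G(n,p)$ and $L=\log_{1/p}n$. There is a constant $C=C(p)$ such that a.a.s.\ the following hold.
\begin{enumerate}
\item $\tH_\ell(\cN(G);\Q)=0$ for all $\ell\le 2L-C\ln\ln n$.
\item $\tH_\ell(\cN(G);\kk)=0$ for all $\ell\ge(2+\varepsilon)L$ and every commutative ring $\kk$.
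\item $\tH_\ell(\cN(G);\Q)\ne0$ for some $\ell$ between these bounds.
\end{enumerate}
\end{theorem}

In Corollary \ref{cor:coind} we deduce that the lower bound on $\chi(G)$ given by the $\Z_2$-coindex of $\Hom(K_2,G)$ is $(1+o(1))\omega(G)$ in the dense case. In the sparse case with $2/\alpha\notin\Z$, it is exactly $\omega(G)$.

Part (1) of each theorem is a statement about rational homology only. We do not exclude torsion in those degrees. For the connectivity itself we therefore prove only the upper bound $(2+o(1))L$.

The paper \cite{Kah07} also asserts that, for $p=1/2$, homology is nonzero in the degrees between about $\frac43\log_2n$ and $2\log_2n$. As we understand it, this is derived by retracting $\cN(G)$ onto the sphere carried by a maximal clique, provided the clique with some vertex deleted has no other common neighbor. Such a retraction would contradict our results, and Example \ref{ex:rp2} shows that it need not exist.

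Several of our tools are borrowed. The proof of (1) localizes a Laplacian in the manner of Garland \cite{Gar}, as in \cite{Kah14}, and bounds the local terms by the trace method of F\"uredi and Koml\'os \cite{FK}. The sparse case of (2) adapts the growth of strongly connected cycles from \cite{Kah09}.

\subsection{Paper outline}
Section \ref{sec:def} fixes notation. Section \ref{sec:struct} contains the deterministic results, including the description of homology by balanced bicliques. We prove vanishing in low degrees in Section \ref{sec:low} and in high degrees in Section \ref{sec:high}. The main theorems are assembled in Section \ref{sec:main}, and Section \ref{sec:further} lists what remains open.

\section{Definitions and objects of study}\label{sec:def}

\subsection{Bipartite graphs and boxes}
Let $\Gamma$ be a finite bipartite graph with sides $A$ and $B$, either of which may be empty. For a subset $S$ of one side, $N(S)$ is the set of vertices on the other side adjacent to \emph{all} of $S$. In particular, $N(\emptyset)$ is the whole of the other side. A \emph{box} of $\Gamma$ is an induced subgraph. A \emph{biclique of type $(a,b)$} is a pair $(S,T)$ with $S\subseteq A$, $T\subseteq N(S)$, $|S|=a$ and $|T|=b$.

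A digraph on $V$ gives a bipartite graph whose sides are two copies of $V$, one for tails and one for heads. For a simple graph $G$, we direct each edge both ways and call the result $\Gamma(G)$. Its bicliques are the pairs of disjoint subsets of $V$ that are completely joined in $G$.

\subsection{Biclique complexes}
Homology has coefficients in a commutative ring $\kk$, and every complex contains the empty face.

\begin{defn}
The \emph{biclique complex} $\cB(\Gamma)$ is the simplicial complex on $A\sqcup B$ whose faces are the bicliques. We write $\cB_{a}$ for the subcomplex where $|S|\le a$, and $\cB^{b}$ for the subcomplex where $|T|\le b$.
\end{defn}

Let $C_{a,b}$ be the module of simplicial chains on bicliques of type $(a,b)$. We view a chain as a function $\varphi(x_1,\dots,x_a;y_1,\dots,y_b)$ that is alternating in each group of variables and vanishes off the bicliques. Let $\partial_A$ be the operator that sums over $x_1$, and $\partial_B$ the one that sums over $y_1$. The simplicial boundary on $C_{a,b}$ is $\partial_A+(-1)^a\partial_B$. For $a,b\ge1$ put
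\[
Z_{a,b}=\{\varphi\in C_{a,b}:\partial_A\varphi=\partial_B\varphi=0\},\qquad
B_{a,b}=\partial_A\partial_B\,C_{a+1,b+1}\subseteq Z_{a,b}.
\]

\subsection{Random graphs}
We use the following standard facts, for which see \cite{JLR}.
\begin{itemize}
\item A binomial variable of mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. For $\mu'\ge\mu$, it is above $2\mu'$ with probability at most $e^{-\mu'/3}$.
\item If $p\ge n^{-\alpha}$ for a fixed $\alpha<1$, then $G(n,p)$ is a.a.s.\ connected and not bipartite.
\item If $p=n^{-\alpha}$ with $0<\alpha<1$ and $M$ is fixed, then a.a.s.\ every set $W$ of at most $M$ vertices spans at most $|W|/\alpha$ edges. If also $2/\alpha\notin\Z$, then a.a.s.\ $\omega=\lfloor2/\alpha\rfloor+1$.
\item For constant $p$, a.a.s.\ $\omega=(2+o(1))\log_{1/p}n$.
\end{itemize}

\section{Structural properties of biclique complexes}\label{sec:struct}

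The second part of our first lemma is the homological form of the known fact that $\cB(\Gamma(G))$ is a suspension of $\cN(G)$ up to homotopy \cite{Cso}.

\begin{lemma}\label{lem:trunc}
For every $\Gamma$ we have $\tH_i(\cB_a)=0$ for $i\ge a$ and $\tH_i(\cB^b)=0$ for $i\ge b$. For every graph $G$ with at least one vertex, $\tH_{\ell+1}(\cB(\Gamma(G)))\cong\tH_\ell(\cN(G))$.
\end{lemma}

\begin{proof}
In the augmented chain complex of $\cB_a$, the faces $(S,T)$ with $N(S)\neq\emptyset$ span a subcomplex. Filter it by $|S|$. Each graded piece is a direct sum of shifted augmented chain complexes of the nonempty simplices on the sets $N(S)$, so the subcomplex is acyclic. The quotient is spanned by the faces $(S,\emptyset)$ with $N(S)=\emptyset$, which have dimension at most $a-1$. This proves the claim for $\cB_a$, and $\cB^b$ is symmetric.

For $\Gamma(G)$ and $a=|V|$, the quotient is the relative chain complex of the full simplex on $V$ modulo $\cN(G)$. The last claim follows.
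\end{proof}

Applying both truncations together gives our main tool.

\begin{prop}\label{prop:balanced}
If $a,b\ge1$ and $a+b=\ell+1$, then $\tH_{\ell+1}(\cB(\Gamma))\cong Z_{a,b}/B_{a,b}$.
\end{prop}

\begin{proof}
Since $\ell\ge a,b$, Lemma \ref{lem:trunc} shows that $\cB_a$ and $\cB^b$ have no homology in degrees $\ell$ and $\ell+1$. The Mayer--Vietoris connecting map is therefore an isomorphism
\[
\tH_{\ell+1}(\cB_a\cup\cB^b)\longrightarrow\tH_\ell(\cB_a\cap\cB^b).
\]
The intersection has dimension at most $\ell$, and its $\ell$-faces are the bicliques of type $(a,b)$. So the group on the right is $Z_{a,b}$.

The faces outside $\cB_a\cup\cB^b$ have dimension at least $\ell+2$, with equality exactly for type $(a+1,b+1)$. Hence $\tH_{\ell+1}(\cB(\Gamma))$ is the group on the left modulo the boundaries of the faces $\sigma$ of this type. As $\partial_A\sigma$ lies in $\cB_a$ and $\partial_B\sigma$ lies in $\cB^b$, the connecting map sends the boundary of $\sigma$ to $\pm\partial_A\partial_B\sigma$.
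\end{proof}

\begin{example}\label{ex:rp2}
For $a=b=1$, the proposition says that $\tH_1(\cN(G))$ is the cycle space of $\Gamma(G)$ modulo the $4$-cycles. Let $G$ consist of a triangle $u_0u_1u_2$, a hexagon $w_0\cdots w_5$, the edges $w_ju_{j\bmod 3}$, and a vertex adjacent to $w_0,w_2,w_4$. This is a nonbipartite quadrangulation of the projective plane. So $\Gamma(G)$ quadrangulates the $2$-sphere, and $\tH_1(\cN(G))=0$. The triangle is a maximal clique, and no two of its vertices have a common neighbor outside it. Nevertheless $\cN(G)$ does not retract onto a circle.
\end{example}

We also need to follow a homology class into links.

\begin{defn}
A box is \emph{$r$-essential} if its biclique complex has $\tH_{r-1}\neq0$. It is an \emph{$r$-core} if it is minimal with this property. The \emph{link} of a vertex $x$ in a box is obtained by deleting $x$ and all vertices of the opposite side that are not adjacent to $x$.
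\end{defn}

\begin{lemma}\label{lem:core}
Let $r\ge1$.
\begin{enumerate}
\item The link of any vertex of an $r$-core is $(r-1)$-essential.
\item An $r$-essential box has at least $r$ vertices on each side, and it contains an $r'$-essential box for every $0\le r'\le r$.
\item An $r$-core has minimum degree at least $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB$ be the biclique complex of an $r$-core. The simplicial link $\mathrm{lk}(x)$ is the biclique complex of the link of $x$. The sequence $\tH_{r-1}(\cB\setminus x)\to\tH_{r-1}(\cB)\to\tH_{r-2}(\mathrm{lk}(x))$ is exact, and its first term is zero by minimality. This gives (1).

If a side is empty, then the biclique complex is a full simplex and has no homology in nonnegative degrees. So both sides of an $r$-core are nonempty, and (2) follows from (1) by induction. Applying (2) to links gives (3).
\end{proof}

To \emph{pick} a vertex of an $r$-core will mean to replace the core by an $(r-1)$-core inside the link of that vertex.

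\section{Vanishing in low degrees}\label{sec:low}

This section proves the following statement, which is uniform in $p$ and $\ell$.

\begin{thm}\label{thm:low}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, $\ell\ge1$ and
\[
n^2p^{\ell+2}\ge\big((\ell+1)\ln n\big)^{25},
\]
then $\tH_\ell(\cN(G(n,p));\Q)=0$ with probability at least $1-4n^{-5}$.
\end{thm}

Put $D=n^2p^{\ell+2}$, $\lambda=(\ell+1)\ln n$, $a=\lfloor(\ell+1)/2\rfloor$ and $b=\lceil(\ell+1)/2\rceil$. Since $b\le(\ell+2)/2\le a+1$, we have
\begin{equation}\label{eq:sizes}
np^{b+1}\le np^{a+1}\le\sqrt D\le np^b\le np^a.
\end{equation}
Let $e(x,y)$ be the indicator that $x$ and $y$ are adjacent in $G=G(n,p)$. Write $e(x,T)=\prod_{y\in T}e(x,y)$. Set $\he(x,y)=e(x,y)-p$, also when $x=y$.

\subsection{The local estimates}
For disjoint $S,T\subseteq V$, let $V'=V\setminus(S\cup T)$. We define two kinds of symmetric matrices.
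\begin{itemize}
\item If $(|S|,|T|)=(a-1,b-1)$, then $P_{S,T}$ is indexed by the ordered pairs of distinct vertices of $V'$. Put $\xi(x,y)=e(x,T)e(y,S)e(x,y)$. The entry at $((x,y),(x',y'))$ is
\[
\xi(x,y)\,\xi(x',y')\,\he(x,y')\,\he(x',y)
\]
if $x\neq x'$ and $y\ne y'$, and is zero otherwise.
\item If $(|S|,|T|)$ is $(a-1,b)$ or $(b-1,a)$, then $Q_{S,T}$ is indexed by $V'$. Its diagonal is zero, and its entry at $x\ne x'$ is
\[
e(x,T)\,e(x',T)\sum_{y\in V'}e(y,S)\,\he(x,y)\,\he(x',y).
\]
\end{itemize}

\begin{lemma}\label{lem:norm}
With probability at least $1-3n^{-5}$, all of these matrices have operator norm at most $2500\lambda^2D^{4/5}$.
\end{lemma}

\begin{proof}
Let $m$ be the least even integer with $m\ge4\lambda$, so that $m\le5\lambda$. We show that each of the matrices $W$ satisfies
\begin{equation}\label{eq:trace}
\mathbb E\tr W^m\le n^2\big(32m^2D^{4/5}\big)^m.
\end{equation}
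Markov's inequality then gives $\|W\|\le100m^2D^{4/5}$, except with probability at most $n^2e^{-m}\le n^{-4\ell-2}$. There are at most $3n^\ell$ matrices, so the lemma follows.

\emph{The case $W=P_{S,T}$.} Expand the trace as a sum over closed sequences
\[
(x_0,y_0),(x_1,y_1),\dots,(x_m,y_m)=(x_0,y_0).
\]
Step $i$ names $x_i$ and $y_i$. It \emph{involves} the three pairs $x_iy_i$, $x_{i-1}y_i$ and $x_iy_{i-1}$, the last two through $\he$. A vertex is \emph{new} at a step if it has not been named before, and a step is \emph{double} if it has two new vertices. We group the sequences by their pattern of equalities. There are at most $(2m)^{2m}$ patterns.

The expectation of a term factors over pairs of vertices, and every factor has absolute value at most $1$. A pair that occurs and meets $S\cup T$ contributes $p$. Any other pair that occurs contributes at most $2p$ in absolute value. Charge to each step the choice of its new vertices, the pairs it involves that contain a new vertex, and the pairs required between its new vertices and $S\cup T$. No pair is charged twice.
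\begin{itemize}
\item A double step is charged $a+b-2$ pairs meeting $S\cup T$ and three others. Its cost is at most $8n^2p^{a+b+1}=8D$.
\item If only $x_i$ is new, the step is charged the $b-1$ pairs from $x_i$ to $T$ and the distinct pairs $x_iy_i$, $x_iy_{i-1}$. Its cost is at most $4np^{b+1}$. If only $y_i$ is new, the cost is likewise at most $4np^{a+1}$. Both are at most $4\sqrt D$ by \eqref{eq:sizes}.
\item Any other step costs $1$.
\end{itemize}
The starting pair costs $n^2$. So a pattern with $s$ double steps contributes at most $n^2\,8^mD^{(m+s)/2}$.

The expectation is zero unless each of the $2s$ pairs entering through $\he$ at double steps is involved again at a later step. That later step is not double, since every pair involved in a double step contains a vertex that is new there. Hence $2s\le3(m-s)$, so $s\le3m/5$. This proves \eqref{eq:trace}.

\emph{The case $W=Q_{S,T}$.} Now the sequences are $x_0,y_1,x_1,\dots,y_m,x_m=x_0$. Step $i$ names $y_i$ and $x_i$, and it involves $x_{i-1}y_i$ and $x_iy_i$, both through $\he$. A step with two distinct new vertices costs at most $4n^2p^{|S|+|T|+2}=4D$. A step with one new vertex costs at most $4np^{|S|+2}$ if $x_i$ is not new. It costs at most $2np^{|T|+1}$ if $x_i$ is new, including when $x_i=y_i$. By \eqref{eq:sizes}, these are again at most $4\sqrt D$. The same argument gives $2s\le2(m-s)$, and \eqref{eq:trace} follows.
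\end{proof}

For a biclique $\sigma=(S,T)$ of type $(a,b)$, let $d(\sigma)$ be the number of bicliques of type $(a+1,b+1)$ containing it.

\begin{lemma}\label{lem:deg}
For large $n$, with probability at least $1-n^{-5}$, we have $d(\sigma)\ge D/25$ for all $\sigma$, and $p^2|N(S)|\le2\sqrt D$ whenever $|S|\in\{a-1,b-1\}$.
\end{lemma}

\begin{proof}
Fix disjoint $S,T$ of sizes $a,b$, and expose the pairs meeting $S\cup T$. Since $\ell+1\le D^{1/25}=o(n)$, the sets $X=N(T)\setminus S$ and $Y=N(S)\setminus T$ have sizes at least $0.45np^b$ and $0.45np^a$, except with probability $e^{-\Omega(\sqrt D)}$. At least $|X|(|Y|-1)/2$ unexposed pairs then join $X$ to $Y$. At least $D/25$ of them are edges, except with probability $e^{-\Omega(D)}$, and each such edge extends $(S,T)$.

For $|S|\in\{a-1,b-1\}$ we have $|N(S)|\le2np^{|S|}$, except with probability $e^{-\Omega(\sqrt D)}$. The second claim then follows from \eqref{eq:sizes}. There are $O(e^\lambda)$ choices of sets and $\sqrt D\ge\lambda^{12}$, so a union bound applies.
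\end{proof}

\subsection{The Laplacian}
\begin{proof}[Proof of Theorem \ref{thm:low}]
Assume the conclusions of Lemmas \ref{lem:norm} and \ref{lem:deg}. Use real coefficients, and make the bicliques an orthonormal basis. Let $\delta$ be the adjoint of $\partial_A\partial_B\colon C_{a+1,b+1}\to C_{a,b}$. On a biclique of type $(a+1,b+1)$,
\[
\delta\varphi(x_0,\dots,x_a;y_0,\dots,y_b)=\sum_{i,j}(-1)^{i+j}\varphi(\dots,\widehat{x_i},\dots;\dots,\widehat{y_j},\dots).
\]
By Lemma \ref{lem:trunc} and Proposition \ref{prop:balanced}, it suffices to show that $\delta$ is injective on $Z_{a,b}$.

Let $\varphi\in Z_{a,b}$. Expand $\|\delta\varphi\|^2$, and group the products $\varphi(\sigma)\varphi(\sigma')$ by the intersection $\sigma\cap\sigma'$. This gives
\begin{equation}\label{eq:lap}
\|\delta\varphi\|^2=\sum_\sigma d(\sigma)\varphi(\sigma)^2-\sum_{\text{type }(a-1,b)}q_{S,T}-\sum_{\text{type }(a,b-1)}q'_{S,T}+\sum_{\text{type }(a-1,b-1)}\rho_{S,T}.
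\end{equation}
Here, with $f(x)=\varphi(x,S;T)$ and $F(x,y)=\varphi(x,S;y,T)$ for fixed orderings of $S$ and $T$,
\begin{align*}
q_{S,T}&=\sum_{y\in V'}e(y,S)\sum_{x\ne x'}f(x)f(x')\,e(x,y)\,e(x',y),\\
\rho_{S,T}&=\sum_{x\ne x',\ y\neq y'}F(x,y)F(x',y')\,e(x,y')\,e(x',y).
\end{align*}
The term $q'_{S,T}$ is defined like $q_{S,T}$, with the two sides exchanged. Because $\varphi\in Z_{a,b}$, the values of $f$ sum to zero, as do all rows and columns of $F$.

We first bound $q_{S,T}$. For each $y$ we have $\sum_xf(x)e(x,y)=\sum_xf(x)\he(x,y)$. Squaring this identity, and using $\he^2-e=p^2-2pe\le p^2$ for the diagonal terms, gives
\[
q_{S,T}\le\langle f,Q_{S,T}f\rangle+p^2|N(S)|\,\|f\|^2.
\]
The same bound holds for $q'_{S,T}$ with the sides exchanged.

Next we bound $\rho_{S,T}$. The unrestricted sum
\[
\sum_{x,y,x',y'}F(x,y)F(x',y')\big(e(x,y')-c\big)\big(e(x',y)-c\big)
\]
does not depend on $c$, because the rows and columns of $F$ sum to zero. In a nonzero term with $x=x'$ or $y=y'$, both values of $e$ equal $1$. By inclusion--exclusion, these terms total $-(1-c)^2\|F\|^2$. Comparing $c=0$ with $c=p$ yields
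\[
\rho_{S,T}=\langle F,P_{S,T}F\rangle+\big(1-(1-p)^2\big)\|F\|^2\ge\langle F,P_{S,T}F\rangle.
\]

Over the three families in \eqref{eq:lap}, the squared norms of the local functions add up to $a\|\varphi\|^2$, $b\|\varphi\|^2$ and $ab\|\varphi\|^2$ respectively. Since $a+b+ab\le\lambda^2$, we obtain
\[
\|\delta\varphi\|^2\ge\Big(\frac D{25}-\lambda^2\big(2500\lambda^2D^{4/5}+2\sqrt D\big)\Big)\|\varphi\|^2.
\]
The coefficient is positive for large $n$, because $D^{1/5}\ge\lambda^5$.
\end{proof}

\section{Vanishing in high degrees}\label{sec:high}

The random events used in this section concern only the graph. The conclusions therefore hold for all coefficient rings at once.

\subsection{Sparse graphs}

\begin{prop}\label{prop:highsparse}
Fix $\ell\ge1$ and $\alpha$ with $2/(\ell+1)<\alpha<1$. Then a.a.s.\ no box of $\Gamma(G(n,n^{-\alpha}))$ is $(\ell+2)$-essential.
\end{prop}

\begin{proof}
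Put $\beta=(\ell+1)/2>1/\alpha$ and $M=\beta(\ell+1)/(\beta-1/\alpha)$. A.a.s.\ every $W\subseteq V$ with $|W|\le M+2$ spans at most $|W|/\alpha$ edges. The edges of a box $(W_0,W_1)$ come from edges of $G$ inside $W_0\cup W_1$, and only those inside $W_0\cap W_1$ can be used twice. Hence
\begin{equation}\label{eq:sparse}
\text{every box $U$ with at most $M+2$ vertices has at most $|U|/\alpha$ edges.}
\end{equation}
Every nonempty box of this size thus has a vertex of degree less than $\ell+1$. By Lemma \ref{lem:core}(3), none of these small boxes is $(\ell+2)$-essential.

Now take any box, and let $a=\lfloor\beta\rfloor$ and $b=\lceil\beta\rceil$. We show that every $\varphi\in Z_{a,b}$ lies in $B_{a,b}$. Call two bicliques in the support of $\varphi$ \emph{adjacent} if they differ by exchanging one vertex. Each linear equation defining $Z_{a,b}$ involves pairwise adjacent bicliques. So the restriction of $\varphi$ to a connected component of its support is again in $Z_{a,b}$, and we may assume that the support is connected.

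Let $U$ initially be the vertex set of one biclique in the support. As long as some biclique of the support is not contained in $U$, there is one, say $(S,T)$, with exactly one vertex $w$ outside $U$. We enlarge $U$ as follows.
\begin{itemize}
\item If $w\in S$, add $w$. This adds at least $b\ge\beta$ edges.
\item If $w\in T$, choose $x\in S$. Since $\partial_A\varphi=0$, there is $x'\notin S$ such that $((S\setminus\{x\})\cup\{x'\},T)$ is in the support. If $x'\in U$, add $w$, which adds at least $a+1\ge\beta$ edges. Otherwise add both $w$ and $x'$, which adds at least $a+b=2\beta$ edges.
\end{itemize}
At all times $U$ spans at least $\beta(|U|-\ell-1)$ edges, and it grows by at most two vertices per step. By \eqref{eq:sparse}, its size never exceeds $M$. So $\varphi$ is supported in a box that is not $(\ell+2)$-essential. Proposition \ref{prop:balanced}, applied to that box, gives $\varphi\in B_{a,b}$.
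\end{proof}

\subsection{Dense graphs}
For constant $p$, small boxes can have large minimum degree, so a different argument is needed. Fix $0<\varepsilon\le1/10$ and put
\[
L=\log_{1/p}n,\qquad t=\lceil\varepsilon L\rceil,\qquad R=\lceil(2+8\varepsilon)L\rceil,\qquad J=\lceil2/\varepsilon^2\rceil.
\]
We take $n$ large, so that $R\le 3L$, and we regard the sides of a box as subsets of $V$.

A \emph{near-biclique} is a pair $(S,T)$ of subsets of $V$, each of size at most $R$, such that at most $L^{7/4}$ pairs in $S\times T$ are nonadjacent. The two sets may intersect. Given a family of near-bicliques, let $U$ be the union of their sides. Let $F$ be the set of unordered pairs $\{x,y\}$, $x\ne y$, with $x\in S$ and $y\in T$ for some member $(S,T)$. The \emph{excess} of the family is $|F|-L|U|$.

\begin{lemma}\label{lem:excess}
A.a.s.\ every family of at most $J$ near-bicliques has excess at most $\varepsilon L^2$.
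\end{lemma}

\begin{proof}
We have $v:=|U|\le2JR=O(L)$. For a given $v$, there are at most $n^v\,4^{Jv}(v^2+1)^{JL^{7/4}}=n^ve^{o(L^2)}$ ways to choose $U$, the sides, and the exceptional pairs. The remaining pairs of $F$ are all edges with probability at most $p^{|F|-JL^{7/4}}$. If the excess is larger than $\varepsilon L^2$, then $n^vp^{|F|}\le p^{\varepsilon L^2}$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
Let $t<r\le R$. An $r$-essential box with at most $2JR$ vertices on each side contains a near-biclique with both sides of size $r-t$.
\end{lemma}

\begin{proof}
Put $\eta=L^{-1/2}$ and pass to an $r$-core. While some vertex is adjacent to at most a $1-\eta$ fraction of the opposite side, pick it. Each pick multiplies the product of the two side sizes by at most $1-\eta$. Since $(1-\eta)^t(2JR)^2<1$, Lemma \ref{lem:core}(2) shows that fewer than $t$ picks occur.

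The final core has edge density above $1-\eta$ and more than $r-t$ vertices on each side. By averaging, it contains two sets of size $r-t$ with at most $\eta R^2\le L^{7/4}$ nonadjacent pairs between them.
\end{proof}

\begin{prop}\label{prop:highdense}
A.a.s.\ no box of $\Gamma(G(n,p))$ is $R$-essential.
\end{prop}

\begin{proof}
Assume the conclusion of Lemma \ref{lem:excess}, and write $r_i=R-2it$. We prove the following statement by downward induction over the $i\ge 0$ with $r_i>0$.
\begin{quote}
$(\ast_i)$ Let $(S,T)$ be a biclique of type $(it,it)$. Every $r_i$-essential box inside $(N(T)\setminus S,\,N(S)\setminus T)$ contains a near-biclique with both sides of size $\max\{r_i-2t,0\}$.
\end{quote}
This is trivial if $r_i\le2t$. So suppose $r_i>2t$, and fix $(S,T)$ and an $r_i$-core inside the given box. We run at most $J$ rounds, maintaining a family of near-bicliques and a set $U$. At the start the family is empty and $U=S\cup T$.

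Each round starts again from the fixed core. We pick vertices outside $U$, from either side, until $t$ have been picked or the current core lies inside $U$.

In the second case, we have an essential box with at most $2JR$ vertices on each side, and it contains an $(r_i-t)$-essential box. Lemma \ref{lem:small} then gives the near-biclique required by $(\ast_i)$.

In the first case, we make further arbitrary picks until the picked sets $P_A$ and $P_B$ on the two sides both have size $t$. This is possible because $r_i>2t$. Then $(S\cup P_A,T\cup P_B)$ is a biclique, and $(\ast_{i+1})$ gives a near-biclique $(K_A,K_B)$ in the current core, with sides of size $\max\{r_i-4t,0\}$. Add the near-biclique
\[
(S\cup P_A\cup K_A,\ T\cup P_B\cup K_B)
\]
to the family, and add its vertices to $U$.

Let $Y$ be the set of vertices just added to $U$. Picks on the same side are distinct, and picks on opposite sides are adjacent, so $|Y|\ge t$. Each vertex of $Y$ is paired with the $it$ vertices of $S$ or of $T$. It is also paired with at least $r_i-3t-1$ vertices of $P_A\cup K_A$ or of $P_B\cup K_B$. None of these pairs was in $F$ before, and a pair of the second kind is counted at most twice. So $|F|$ grows by at least
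\[
|Y|\Big(it+\frac{r_i-3t-1}2\Big)=|Y|\,\frac{R-3t-1}2\ge(1+2\varepsilon)L|Y|.
\]
Thus $|F|-L|U|$ grows by at least $2\varepsilon^2L^2$ in this round, and it starts at no less than $-RL\ge-3L^2$. If the first case occurred in all $J$ rounds, the family would have excess at least $L^2$, contrary to Lemma \ref{lem:excess}. So the second case occurs in some round, and $(\ast_i)$ holds.

Finally, suppose there is an $R$-essential box. By $(\ast_0)$ there is a near-biclique with both sides of size $R-2t\ge2L$. Each of its vertices lies in at least $R-2t-1\ge(2+4\varepsilon)L$ pairs of $F$. Its excess is therefore at least $2\varepsilon L|U|\ge4\varepsilon L^2$, again contrary to Lemma \ref{lem:excess}.
\end{proof}

\section{The homology of random neighborhood complexes}\label{sec:main}

We first record two facts about a graph $G$ with at least one edge. Exchanging the two sides pairs off the nonempty faces of $\cB(\Gamma(G))$ in each dimension, so its reduced Euler characteristic is odd. By Lemma \ref{lem:trunc},
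\begin{equation}\label{eq:nonzero}
\tH_\ell(\cN(G);\Q)\neq0\quad\text{for some }\ell.
\end{equation}
Next, if $G$ is connected and not bipartite, then any two vertices are joined by a walk of even length, so $\tH_0(\cN(G))=0$.

\begin{thm}\label{thm:sparse}
Fix $0<\alpha<1$ and let $G=G(n,n^{-\alpha})$. A.a.s.\ $\tH_\ell(\cN(G);\Q)=0$ for all $\ell<2/\alpha-2$, and $\tH_\ell(\cN(G);\kk)=0$ for all $\ell>2/\alpha-1$ and all $\kk$. If $2/\alpha\notin\Z$, the rational homology is a.a.s.\ nonzero exactly in degree $\lfloor2/\alpha\rfloor-1=\omega(G)-2$.
\end{thm}

\begin{proof}
If $1\le\ell<2/\alpha-2$, then $n^2p^{\ell+2}$ is a positive power of $n$, and Theorem \ref{thm:low} applies. Degree $0$ was handled above.

Apply Proposition \ref{prop:highsparse} with $\ell=\lfloor2/\alpha\rfloor$. By Lemma \ref{lem:core}(2), no box is $r$-essential for any $r\ge\lfloor2/\alpha\rfloor+2$. Lemma \ref{lem:trunc} now gives the second claim. If $2/\alpha\notin\Z$, only one degree remains, and \eqref{eq:nonzero} applies.
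\end{proof}

\begin{thm}\label{thm:dense}
Fix $0<p<1$ and $\varepsilon>0$, and let $G=G(n,p)$ and $L=\log_{1/p}n$. For some $C=C(p)$, a.a.s.\ $\tH_\ell(\cN(G);\Q)=0$ for all $\ell\le2L-C\ln\ln n$, and $\tH_\ell(\cN(G);\kk)=0$ for all $\ell\ge(2+\varepsilon)L$ and all $\kk$. The rational homology is nonzero in some degree between these bounds.
\end{thm}

\begin{proof}
For $1\le\ell\le2L-C\ln\ln n$, we have $n^2p^{\ell+2}\ge p^2(\ln n)^{C\ln(1/p)}$ and $(\ell+1)\ln n=O(\ln^2n)$. So Theorem \ref{thm:low} applies when $C=51/\ln(1/p)$, and we take a union bound over $\ell$. Degree $0$ was handled above.

The second claim follows from Proposition \ref{prop:highdense}, used with $\min\{\varepsilon/8,1/10\}$ in place of $\varepsilon$, together with Lemmas \ref{lem:core}(2) and \ref{lem:trunc}. The last claim follows from \eqref{eq:nonzero}.
\end{proof}

Let $\coind(G)$ be the largest $k$ for which there is a $\Z_2$-map from the antipodal sphere $\mathbb S^k$ to $\Hom(K_2,G)$. Then $\chi(G)\ge\coind(G)+2$, and this bound is at least as strong as that of Lov\'asz; see \cite{Mat}.

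\begin{cor}\label{cor:coind}
If $p$ is constant, then a.a.s.\ $\coind(G(n,p))=(2+o(1))\log_{1/p}n$. If $p=n^{-\alpha}$ with $0<\alpha<1$ and $2/\alpha\notin\Z$, then a.a.s.\ $\coind(G(n,p))+2=\omega(G(n,p))$.
\end{cor}

\begin{proof}
Since $\Hom(K_2,K_m)$ is an antipodal $(m-2)$-sphere \cite{BK}, we have $\coind(G)\ge\omega(G)-2$.

For the other direction, put $X=\Hom(K_2,G)\simeq\cN(G)$, and suppose that $H^i(X;\Z_2)=0$ for all $i>d$. Let $w$ be the first Stiefel--Whitney class of the double cover $X\to X/\Z_2$. By the Gysin sequence, multiplication by $w$ is injective on $H^i(X/\Z_2;\Z_2)$ for all $i>d$. The quotient is finite dimensional, so these groups vanish and $w^{d+1}=0$. This rules out a $\Z_2$-map $\mathbb S^{d+1}\to X$. Now take $d$ from Theorem \ref{thm:sparse} or Theorem \ref{thm:dense}.
\end{proof}

\section{Further thoughts}\label{sec:further}

\subsection{Torsion and connectivity}
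The proof of Theorem \ref{thm:low} uses positivity, so it says nothing about torsion. By Proposition \ref{prop:balanced}, the integral question is whether the chains $\partial_A\partial_B\sigma$ generate $Z_{a,b}$ over $\Z$. A positive answer in the same range would show that $\cN(G(n,1/2))$ has connectivity $(2+o(1))\log_2n$. At present we know only that the constant lies between $1$ and $2$.

\subsection{Other directions}
\begin{itemize}
\item \emph{The dense window.} Is the rational homology of $\cN(G(n,1/2))$ confined to a bounded number of degrees? Our error term is $O(\ln\ln n)$ below $2\log_2n$, but only $o(\ln n)$ above it.
\item \emph{Critical exponents.} When $2/\alpha$ is an integer, Theorem \ref{thm:sparse} leaves the two degrees $2/\alpha-2$ and $2/\alpha-1$. We have not tried to find the correct logarithmic factor in Theorem \ref{thm:low}, which would be needed to describe this transition.
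\end{itemize}

\end{document}
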